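\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}

\title[Transfer functions and weighted homogeneous curves]
{Transfer functions, rigid local systems\\ and weighted homogeneous curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by elementary linear algebra, of the theorem of Neto and Silva on the existence of irreducible rigid Pochhammer local systems on the complement of a weighted homogeneous plane curve. We encode the monodromy in a rational matrix function, which the local data determine through Liouville's theorem. Existence, rigidity and irreducibility are read off from the resulting formula, and some genericity hypotheses disappear. We also recover the associated special $\mathfrak D$-modules.
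\end{abstract}

\maketitle

\section{Introduction}

Consider the matrix equation
\begin{equation}\label{equation}
A_1\cdots A_\ell\,\Omega_\infty=\Omega_0
\end{equation}
in $\mathrm{GL}_m(\C)$, where the conjugacy class of each matrix is prescribed and the $A_i$ are \emph{pseudo-reflections}, that is, $\rank(A_i-\I_m)=1$. Its solutions describe local systems on a sphere with $\ell+2$ punctures. In two classical cases the solution is unique up to simultaneous conjugation: the hypergeometric case, where $\ell=1$ (Levelt \cite{Lev}, see also \cite{BH}), and the Pochhammer case, where $m=\ell$, $\Omega_0=\I_m$ and $\Omega_\infty$ is a multiple of a pseudo-reflection (see \cite{Ha}). Both are basic examples in Katz's theory of rigid local systems \cite{Kt}.

Motivated by the work of Sato, Kashiwara, Kimura and Oshima on accessory parameters in two variables \cite{SKKO}, Neto and Silva \cite{NS} defined rigidity for local systems on the complement of a plane curve and constructed a family of examples, which we now describe.

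Fix coprime integers $n>k\ge1$, integers $r,s$ with $rn=ks+1$, and distinct $C_1,\ldots,C_\ell\in\C^*$, $\ell\ge1$. Set
\[
Y_0=\{y=0\},\qquad Y_i=\{y^k=C_ix^n\},\quad 1\le i\le\ell .
\]
Let $Y$ be either $Y_0\cup\cdots\cup Y_\ell$ (the case \emph{with shaft}) or $Y_1\cup\cdots\cup Y_\ell$ (the case \emph{without shaft}). The space $T=\C^2\setminus(Y\cup\{x=0\})$ is homotopy equivalent to the \emph{turbine} of \cite{NS}. Its fundamental group is generated by a central element $\delta$ and by elements $\alpha_1,\ldots,\alpha_\ell,\omega_0,\omega_\infty$ with $\alpha_1\cdots\alpha_\ell\omega_\infty=\omega_0$, where $\alpha_i$ is a meridian of $Y_i$.

Given nonzero complex numbers $\varepsilon,b,\lambda_1,\ldots,\lambda_\ell,\xi_1,\ldots,\xi_{k+1}$, let $\zeta_1,\ldots,\zeta_k$ be the $k$-th roots of $\varepsilon^r$ and set
\[
\eta_1=\frac{\zeta_1\cdots\zeta_k}{\xi_1\cdots\xi_k},\qquad
\eta_2=\frac{\eta_1\,b}{\xi_{k+1}}.
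\]
We call these data \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] The numbers $\zeta_1,\ldots,\zeta_k,\xi_1,\ldots,\xi_{k+1}$ are distinct. With shaft, $b$ differs from all of them. Without shaft, $b=\xi_k$.
\item[(A2)] $\lambda_i\ne1$ and $\lambda_i\ne\eta_1$ for $1\le i\le\ell$.
\item[(A3)] $\lambda_1\cdots\lambda_\ell=\eta_1^{\ell-1}\eta_2$ (the Fuchs relation).
\end{enumerate}
With shaft, set $m=k\ell+1$ and
\[
D_0=\zeta_1\I_\ell\oplus\cdots\oplus\zeta_k\I_\ell\oplus b,\qquad
D_\infty=\xi_1\I_\ell\oplus\cdots\oplus\xi_k\I_\ell\oplus\xi_{k+1}.
\]
Without shaft, set $m=k\ell$ and delete one diagonal entry $b=\xi_k$ from each of these matrices. (If moreover $\ell=1$, then $\xi_k$ no longer occurs and is only an auxiliary parameter.) In both cases $D_0$ and $D_\infty$ have no common eigenvalue. We write $\sim$ for conjugacy.

\begin{theorem}\label{main}
Given admissible data, there is up to isomorphism exactly one local system $\LL$ on $T$ whose monodromy $\varrho$ satisfies
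\[
\varrho(\delta)=\varepsilon\I_m,\quad \varrho(\omega_0)\sim D_0,\quad
\varrho(\omega_\infty)\sim D_\infty,\quad
\varrho(\alpha_i)\sim\lambda_i\oplus\I_{m-1}\quad(1\le i\le\ell).
\]
It is irreducible, rigid, and Pochhammer of multiplicity one. If $D_\infty^n=\varepsilon^s\I_m$, it extends to a local system on $\C^2\setminus Y$ with the same three properties.
\end{theorem}

Theorem \ref{main}, together with the description of $\LL$ as an extension in Theorem \ref{extension}, contains the main result of \cite{NS}, stated there as Theorems 6.1, 6.2, 6.4 and 6.5 for turbines and Theorems 7.1 and 7.2 for curves. That paper also assumes that certain sums of the $\xi_j$ are nonzero and that $\eta_1,\eta_2\ne1$. We never need the first assumption, and we need the second only in Theorem \ref{extension}. (The sign $(-1)^k$ in the statements of \cite[Theorems 6.1 and 6.4]{NS} should be $(-1)^{k-1}$, as one sees by taking determinants in (\ref{equation}).)

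The proof in \cite{NS} treats four cases separately. It glues hypergeometric systems to a Pochhammer system taken from \cite{Ha}, proves irreducibility by showing that certain digraphs are strongly connected, and obtains rigidity from Katz's cohomological criterion. One can also approach (\ref{equation}) through the general theory of middle convolution \cite{Kt,CBS}. Our proof uses none of these results. We attach to a solution of (\ref{equation}) a rational $\ell\times\ell$ matrix, its transfer function, and we observe that its zeros and poles force it to be
\[
\prod_{j=1}^k\frac{z-\xi_j}{z-\zeta_j}\cdot\Big(\I_\ell+\frac{N}{z-b}\Big),
\]
with an explicit matrix $N$ of rank one. Partial fractions give the solution back. The same argument covers all $k$ and $\ell$, with or without shaft, including the hypergeometric and Pochhammer systems from which \cite{NS} starts.

The tools are classical. Lemma \ref{minors} is the Weinstein--Aronszajn formula \cite[Chapter IV, \S6]{Kato}, and Lemma \ref{realization} is Gilbert's realization from control theory \cite{Gi}. Matrix functions of the same shape underlie Harnad duality \cite{Har}, under which additive middle convolution becomes the addition of a scalar function (Boalch \cite{Bo}, Yamakawa \cite{Ya}). The scalar factor above is a multiplicative analogue of this. Our irreducibility argument extends that of Beukers and Heckman \cite{BH} for $\ell=1$. Related representations of torus knot groups were constructed by Cornwell \cite{Co}.

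In Section \ref{geometry} we compute the fundamental groups and give the definitions. In Section \ref{transfer} we introduce transfer functions, and in Section \ref{tuples} we solve (\ref{equation}). Theorems \ref{main} and \ref{extension} are deduced in Section \ref{curves}. Section \ref{dmodules}, the only one that relies on outside theorems, treats the associated $\mathfrak D$-modules. There we also show that the closing statement \cite[Theorem 8.10]{NS}, which allows arbitrary special eigenvalues, is false without further hypotheses, and we prove a corrected version.

\section{Geometric settings}\label{geometry}

\subsection{The fundamental groups}

The following presentations are those of \cite[Section 2]{NS}.

\begin{lemma}\label{group}
With shaft,
\[
\pi_1(T)=\langle\alpha_1,\ldots,\alpha_\ell,\omega_0,\omega_\infty:
\alpha_1\cdots\alpha_\ell\omega_\infty=\omega_0\rangle\times\langle\delta\rangle .
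\]
In the line $\{x=1\}$, a small circle around $y=0$ is freely homotopic to $\alpha_0:=\delta^r\omega_0^{-k}$, and a large one to $\alpha_\infty:=\delta^r\omega_\infty^{-k}$. Without shaft, one adds the relation $\omega_0^k=\delta^r$. In both cases $\pi_1(\C^2\setminus Y)$ is the quotient of $\pi_1(T)$ by the relation $\omega_\infty^n=\delta^s$.
\end{lemma}

\noindent{\bf Proof.}
Since $rn-ks=1$, the monomials $t=y^kx^{-n}$ and $\sigma=y^rx^{-s}$ are coordinates on $(\C^*)^2$. With shaft, they identify $T$ with $(\C^*\setminus\{C_1,\ldots,C_\ell\})\times\C^*$. Let $\delta$ be the positive loop in the second factor. In the first factor take standard positive loops $\omega_0^{-1},\alpha_1,\ldots,\alpha_\ell$ around $0,C_1,\ldots,C_\ell$ whose product is a large circle $\omega_\infty^{-1}$. When $y$ turns once around $0$, the coordinates $t$ and $\sigma$ turn $k$ and $r$ times. This gives $\alpha_0$ and $\alpha_\infty$. Likewise $\omega_\infty^n\delta^{-s}$ is a meridian of $\{x=0\}$. By van Kampen's theorem, putting back a punctured axis kills its meridian.\quad$\Box$\vspace{2ex}

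By homogeneity, $B\setminus Y\hookrightarrow\C^2\setminus Y$ is a homotopy equivalence for every ball $B$ centered at $0$. Hence we need not distinguish $Y$ from its germ.

\subsection{Rigid and Pochhammer local systems}

Let $\LL$ be a local system on $T$ or on $\C^2\setminus Y$, with monodromy $\varrho$. The \emph{local data} of $\LL$ in the sense of \cite{NS} are its restrictions to the boundary tori of the turbine. These are the restrictions of $\varrho$ to the groups $\langle\alpha_i,\delta\rangle$, $1\le i\le\ell$, to $\langle\omega_\infty,\delta\rangle$ and, only in the case with shaft, to $\langle\omega_0,\delta\rangle$. Set $\mu_i=\rank(\varrho(\alpha_i)-\I)$ for $0\le i\le\ell$. Without shaft, $\mu_0=0$.

\begin{definition}
The local system $\LL$ is \emph{rigid} if every local system on the same space with isomorphic local data is isomorphic to $\LL$. It is \emph{Pochhammer} if it has no nonzero section over $\{x=1\}\setminus Y$ and
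\begin{equation}\label{pochhammer}
\rank\LL=\mu_0+k(\mu_1+\cdots+\mu_\ell).
\end{equation}
It has \emph{multiplicity one} if $\mu_i=1$ for each component $Y_i$ of $Y$. In that case $\det\varrho(\alpha_i)$ is its \emph{special eigenvalue} along $Y_i$.
\end{definition}

\section{Transfer functions}\label{transfer}

A \emph{triple} $(\Omega_0,U,\Phi)$ consists of an endomorphism $\Omega_0$ of a finite dimensional vector space $V$, a linear map $U:\C^\ell\to V$ with columns $u_i\in V$, and a linear map $\Phi:V\to\C^\ell$ with rows $\phi_i\in V^*$. Set
\[
B_i=\Omega_0-u_1\phi_1-\cdots-u_i\phi_i,\qquad 0\le i\le\ell .
\]
If all the $B_i$ are invertible, then
\begin{equation}\label{dictionary}
A_i=B_{i-1}B_i^{-1}=\I+u_i\phi_iB_i^{-1},\qquad \Omega_\infty=B_\ell
\end{equation}
satisfy (\ref{equation}). Every solution of (\ref{equation}) arises in this way: set $B_i=A_{i+1}\cdots A_\ell\Omega_\infty$ and write the rank one map $B_{i-1}-B_i=(A_i-\I)B_i$ as $u_i\phi_i$.

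The \emph{transfer function} of the triple is
\[
R(z)=\I_\ell+\Phi(z-\Omega_0)^{-1}U.
\]

\begin{lemma}\label{minors}
If $z$ is not an eigenvalue of $\Omega_0$, then
\begin{enumerate}
\item[$(a)$] the $i$-th leading principal minor of $R(z)$ is $\det(z-B_i)/\det(z-\Omega_0)$;
\item[$(b)$] $\dim\ker R(z)=\dim\ker(z-B_\ell)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
Set $X=(z-\Omega_0)^{-1}U$. Then $R(z)=\I+\Phi X$ and $(z-\Omega_0)^{-1}(z-B_\ell)=\I+X\Phi$. These two maps have the same determinant, and $-X$ and $\Phi$ are inverse bijections between their kernels. This gives $(b)$, and $(a)$ for $i=\ell$. For $i<\ell$, discard the $u_j,\phi_j$ with $j>i$.\quad$\Box$\vspace{2ex}

Suppose that $\Omega_0$ is diagonalizable, with eigenspaces $V_a$. Let $U_a:\C^\ell\to V_a$ and $\Phi_a:V_a\to\C^\ell$ be the components of $U$ and $\Phi$. Then
\begin{equation}\label{fractions}
R(z)=\I_\ell+\sum_a\frac{\Phi_aU_a}{z-a}.
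\end{equation}
We call such a triple \emph{minimal} if $\rank\Res_aR=\dim V_a$ for all $a$.

\begin{lemma}\label{realization}
A rational $\ell\times\ell$ matrix $R$ with simple poles and $R(\infty)=\I_\ell$ is the transfer function of a minimal triple, which is unique up to isomorphism.
\end{lemma}

\noindent{\bf Proof.}
By (\ref{fractions}), to give such a triple is to factor each $\Res_aR$ as a surjection $U_a$ followed by an injection $\Phi_a$. Up to isomorphism, the only such factorization is the one through the image of $\Res_aR$.\quad$\Box$

\section{Recognition and reconstruction of the monodromy}\label{tuples}

In this section the $\zeta_j$ may be any nonzero numbers for which (A1)--(A3) hold. By a \emph{solution} we mean a solution of (\ref{equation}) in which $\Omega_0\sim D_0$, $\Omega_\infty\sim D_\infty$, and $A_i$ is a pseudo-reflection of determinant $\lambda_i$. Set
\[
f(z)=\prod_{j=1}^k\frac{z-\xi_j}{z-\zeta_j},\qquad
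b_i=\frac{b\,\eta_1^i}{\lambda_1\cdots\lambda_i}\quad(0\le i\le\ell).
\]
Then $f(0)=\eta_1^{-1}$ and $b_0=b$. Moreover $b_{i-1}\ne b_i$ by (A2), and $b_\ell=\xi_{k+1}$ by (A3). For $v,w\in\C^\ell$ set
\[
R_{v,w}(z)=f(z)\Big(\I_\ell+\frac{vw^T}{z-b}\Big).
\]
The $i$-th leading principal minor of $R_{v,w}(0)$ is $\eta_1^{-i}(b-v_1w_1-\cdots-v_iw_i)/b$. It equals $(\lambda_1\cdots\lambda_i)^{-1}$ for all $i$ if and only if
\begin{equation}\label{vw}
v_iw_i=b_{i-1}-b_i,\qquad 1\le i\le\ell .
\end{equation}
Let $R_\circ$ be the function $R_{v,w}$ with $v_i=b_{i-1}-b_i$ and $w_i=1$.

\begin{lemma}\label{recognition}
Every solution comes from a triple with transfer function $R_\circ$.
\end{lemma}

\noindent{\bf Proof.}
Take any triple giving the solution, and let $R$ be its transfer function. By (\ref{fractions}), $R/f$ is holomorphic at each $\zeta_j$. If $j\le k$ and $\xi_j\ne b$, then $\xi_j$ has multiplicity $\ell$ in $D_\infty$, so $R(\xi_j)=0$ by Lemma \ref{minors}$(b)$. Hence the only possible pole of $R/f$ is $b$.

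This pole is at most simple, with residue of rank at most one. With shaft, this follows from (\ref{fractions}), since $\dim V_b=1$. Without shaft, $f$ has a simple zero at $b$ and $R(b)$ has rank one by Lemma \ref{minors}$(b)$. As $(R/f)(\infty)=\I_\ell$, Liouville's theorem gives $R=R_{v,w}$ for some $v,w$.

Since $\det B_i/\det\Omega_0=(\lambda_1\cdots\lambda_i)^{-1}$, Lemma \ref{minors}$(a)$ at $z=0$ gives (\ref{vw}). In particular $w_i\ne0$. Replacing each pair $(u_i,\phi_i)$ by $(u_i/w_i,\,w_i\phi_i)$ does not change the solution, and turns $R$ into $R_\circ$.\quad$\Box$

\begin{theorem}\label{matrices}
There is exactly one solution up to simultaneous conjugation, and it is irreducible.
\end{theorem}

\noindent{\bf Proof.}
\emph{Existence.} For $z\ne b$, the factor $\I_\ell+vw^T/(z-b)$ of $R_\circ$ differs from $\I_\ell$ by a matrix of rank one and has determinant $(z-\xi_{k+1})/(z-b)$. Hence:
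\begin{itemize}
\item at each $\zeta_j$, $R_\circ$ has a simple pole with invertible residue;
\item at $b$, it has a simple pole with residue of rank one (with shaft), or a value of rank one (without shaft);
\item it has no other poles, it vanishes at each $\xi_j\ne b$ with $j\le k$, and $\dim\ker R_\circ(\xi_{k+1})=1$.
\end{itemize}
Therefore the minimal triple of $R_\circ$ has $\Omega_0\sim D_0$. By Lemma \ref{minors}$(b)$, $\dim\ker(\xi_j-B_\ell)$ is the multiplicity of $\xi_j$ in $D_\infty$ for every $j$. These multiplicities add up to $m$, so $B_\ell\sim D_\infty$. By (\ref{vw}) and Lemma \ref{minors}$(a)$, $\det B_i=\det\Omega_0/(\lambda_1\cdots\lambda_i)\neq0$. Thus (\ref{dictionary}) defines matrices $A_i$ with $\rank(A_i-\I)\le1$ and $\det A_i=\lambda_i\ne1$, and we have a solution.

\emph{Uniqueness.} The ranks of the residues of $R_\circ$ are the multiplicities in $D_0$. So the triple given by Lemma \ref{recognition} is minimal, and Lemma \ref{realization} applies.

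\emph{Irreducibility.} Let $0\ne W\ne V$ be an invariant subspace, and set $J=\{i:u_i\in W\}$. Since $W$ is invariant under $u_j\phi_j=B_{j-1}-B_j$, we have $\phi_j(W)=0$ for $j\notin J$. If $J$ is empty, $\Omega_0$ and $\Omega_\infty$ agree on $W$. If $J=\{1,\ldots,\ell\}$, they agree on $V/W$. Both are impossible, because $\Omega_0$ and $\Omega_\infty$ have no common eigenvalue. So there are $i\in J$ and $j\notin J$, and then $\phi_j(z-\Omega_0)^{-1}u_i=0$. But this is the $(j,i)$ entry of $R_\circ$, which is $f(z)(b_{j-1}-b_j)/(z-b)\ne0$.\quad$\Box$

\begin{remark}
The solution is explicit. For instance, without shaft one takes $V=(\C^\ell)^k$, $\Omega_0=D_0$ and $\Phi=(\I_\ell\ \cdots\ \I_\ell)$, lets $U$ be the column of blocks $\Res_{\zeta_j}R_\circ$, and applies (\ref{dictionary}).
\end{remark}

\section{Application to weighted homogeneous curves}\label{curves}

\subsection{The local system}

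\noindent{\bf Proof of Theorem \ref{main}.}
Take the solution of Theorem \ref{matrices}, and send $\alpha_i,\omega_0,\omega_\infty,\delta$ to $A_i,\Omega_0,\Omega_\infty,\varepsilon\I_m$. Then $\alpha_0$ goes to $\varepsilon^r\Omega_0^{-k}$. Without shaft this is the identity. With shaft it is a pseudo-reflection of determinant $\lambda_0:=\varepsilon^rb^{-k}\ne1$. By Lemma \ref{group} we obtain a local system $\LL$ on $T$, which is irreducible and unique by Theorem \ref{matrices}. It has multiplicity one and satisfies (\ref{pochhammer}). Since $\xi_j^k\ne\varepsilon^r$, the matrix $\varrho(\alpha_\infty)=\varepsilon^r\Omega_\infty^{-k}$ fixes no nonzero vector. Hence $\LL$ is Pochhammer.

Let $\varrho'$ have the same local data as $\varrho$. To prove rigidity it suffices, by uniqueness, to check that $\varrho'(\omega_0)\sim D_0$. With shaft this is part of the local data. Without shaft, $\varrho'(\omega_0)^k=\varepsilon^r\I_m$, so $\varrho'(\omega_0)$ is diagonalizable with eigenvalues among the $\zeta_j$. Now $\varrho'(\omega_0)-\zeta_j$ differs from the invertible matrix $\varrho'(\omega_\infty)-\zeta_j$ by a sum of $\ell$ matrices of rank one. So each $\zeta_j$ has multiplicity at most $\ell$, hence exactly $\ell$, because $m=k\ell$.

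If $D_\infty^n=\varepsilon^s\I_m$, then $\varrho$ factors through the quotient $\pi_1(\C^2\setminus Y)$ of $\pi_1(T)$, and the three properties persist.\quad$\Box$

\subsection{The local system as an extension}

Let $\Delta\subset\C^*$ be a topological disk in the $t$-plane that contains the points $C_i$ and the loops $\alpha_1,\ldots,\alpha_\ell$, and whose boundary is $\alpha_1\cdots\alpha_\ell$. Removing from $T$ the part over the interior of $\Delta$ leaves a space $T_\bullet$ with the homotopy type of a turbine with $\ell=1$, in which $\alpha_1\cdots\alpha_\ell$ plays the role of $\alpha_1$. Set $\Delta'=(\Delta\setminus\{C_1,\ldots,C_\ell\})\times\{1\}\subset T$. As in \cite{NS}, a Pochhammer local system on $T$ is an \emph{extension of $\LL'$ via $\widetilde\LL$} if its restriction to $T_\bullet$ is isomorphic to $\LL'$, and its restriction to $\Delta'$, modulo some constant subsheaf, is isomorphic to $\widetilde\LL$.

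Assume that $\eta_1,\eta_2\ne1$, and note that $\eta_1\ne\eta_2$ by (A1). We use three special cases of what has been proved.
\begin{enumerate}
\item[$(i)$] Theorem \ref{main} with $\ell=1$ and $\lambda_1=\eta_2$, the other data being unchanged, gives a local system $\mathcal G$ on $T_\bullet$.
\item[$(ii)$] Theorem \ref{main} without shaft, with $\ell=1$ and with $\xi_k,\xi_{k+1}$ interchanged, gives a local system $\mathcal F$ with special eigenvalue $\eta_1$ in which $\omega_\infty$ has eigenvalues $\xi_1,\ldots,\xi_k$. We restrict it to $T_\bullet$.
\item[$(iii)$] Theorem \ref{matrices} with $k=1$, $\zeta_1=1$, $b=\xi_1=\eta_1^{-1}$ and $\xi_2=\eta_2^{-1}$ gives a unique tuple of pseudo-reflections of $\C^\ell$ with determinants $\lambda_i$ and product conjugate to $\eta_1\I_{\ell-1}\oplus\eta_2$. This is the classical Pochhammer local system $\widetilde\LL$ on $\Delta'$, which is thus irreducible and rigid.
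\end{enumerate}

\begin{theorem}\label{extension}
If $\eta_1,\eta_2\ne1$, then $\LL$ is the unique extension of $\mathcal F^{\oplus(\ell-1)}\oplus\mathcal G$ via $\widetilde\LL$.
\end{theorem}

\noindent{\bf Proof.}
Let $(\Omega_0,U,\Phi)$ be the minimal triple of $R_\circ$. The rank one matrix $vw^T$ has trace $b-\xi_{k+1}\ne0$, so it is diagonalizable. Hence, for a constant matrix $Q$,
\[
Q^{-1}R_\circ Q=\diag(f,\ldots,f,g),\qquad g(z)=f(z)\,\frac{z-\xi_{k+1}}{z-b}.
\]
This is the transfer function of the minimal triple $(\Omega_0,UQ,Q^{-1}\Phi)$, which has the same $\Omega_\infty=\Omega_0-U\Phi$. By Lemma \ref{realization}, this triple is the direct sum of the minimal triples of $f,\ldots,f,g$, which are the ones that define $\mathcal F,\ldots,\mathcal F,\mathcal G$. Thus $\LL|_{T_\bullet}\simeq\mathcal F^{\oplus(\ell-1)}\oplus\mathcal G$.

The map $\Psi=\Phi\Omega_0^{-1}:V\to\C^\ell$ is onto, since $\Res_{\zeta_1}R_\circ$ is invertible. Set $P_i=\I_i\oplus0_{\ell-i}$. Then
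\[
(A_1\cdots A_i)^{-1}=B_i\Omega_0^{-1}=\I-UP_i\Psi
\]
is the identity on $\ker\Psi$ and induces $\I_\ell-\Psi UP_i=\I_\ell+(R_\circ(0)-\I_\ell)P_i$ on $\C^\ell$. The matrix $R_\circ(0)$ depends only on $\eta_1$ and the $\lambda_i$. So the induced tuple is the same as for the data in $(iii)$, where $\Psi$ is bijective. Hence $\LL|_{\Delta'}/\ker\Psi\simeq\widetilde\LL$.

In any other extension, $\delta,\omega_0,\omega_\infty$ act as in $\LL$, and $\alpha_i$ has determinant $\lambda_i\ne1$. So $\mu_i\ge1$ for $1\le i\le\ell$, and (\ref{pochhammer}) forces $\mu_i=1$. The uniqueness in Theorem \ref{main} now applies.\quad$\Box$

\section{Special $\mathfrak D$-modules}\label{dmodules}

\subsection{The module associated to the local system}

We consider germs at the origin of $X=\C^2$ of regular holonomic $\mathfrak D_X$-modules $\MM$ with characteristic variety contained in $T^*_XX\cup T^*_YX$. Such a module \emph{comes from an $\mathcal E$-module} if some vector field transversal to $\{y=0\}$ acts bijectively on the stalk $\MM_0$. It is \emph{special} if both $\MM$ and its dual $\MM^*$ come from $\mathcal E$-modules. Let $m_i$ be the multiplicity of $\MM$ along $T^*_{Y_i}X$, and let $d\mathcal R$ be the de Rham functor. Besides the Riemann--Hilbert correspondence, we use two published results, as does \cite{NS}.

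\begin{theorem}\label{quoted}
\begin{enumerate}
\item[$(a)$] {\em (Neto \cite{N})} The functor $\MM\mapsto d\mathcal R(\MM)|_{X\setminus Y}$ is an equivalence between the modules that come from $\mathcal E$-modules and the Pochhammer local systems on $X\setminus Y$. For these modules, $d\mathcal R(\MM)_0=0$.
\item[$(b)$] {\em (Kashiwara \cite[Theorem 6.3.1]{Ka})} The Euler characteristic of $d\mathcal R(\MM)_0$ is $\rank d\mathcal R(\MM)|_{X\setminus Y}-\sum_i\mult_0(Y_i)\,m_i$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{special}
Let $\LL$ be a local system on $\C^2\setminus Y$ given by Theorem \ref{main}. There is an irreducible special $\mathfrak D$-module $\MM$ with $d\mathcal R(\MM)|_{X\setminus Y}\simeq\LL$ and $m_i=1$ for each component $Y_i$. It is generated by a multivalued holomorphic function ramified along $Y$.
\end{corollary}

\noindent{\bf Proof.}
Let $\MM$ correspond to $\LL$ under Theorem \ref{quoted}$(a)$. The minimal extension $\mathfrak N$ of the irreducible local system $\LL$ is a composition factor of $\MM$. It has positive multiplicity along each $T^*_{Y_i}X$, because $\LL$ ramifies along $Y_i$. By Theorem \ref{quoted},
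\[
\sum_i\mult_0(Y_i)\,m_i=m=\sum_i\mult_0(Y_i).
\]
Hence all $m_i$ equal $1$, and $\MM$ has the same characteristic cycle as $\mathfrak N$. So $\MM=\mathfrak N$ is irreducible. The dual of $\LL$ is again irreducible and Pochhammer of multiplicity one, since $\varrho(\alpha_\infty)$ does not have the eigenvalue $1$. By the same argument its minimal extension, which is $\MM^*$, comes from an $\mathcal E$-module. Thus $\MM$ is special.

All this holds on every small ball, so $\MM_0$ is a simple $\mathfrak D_{X,0}$-module. A nonzero multivalued solution of $\MM$ is a nonzero, hence injective, morphism from $\MM_0$ to the module of germs of multivalued holomorphic functions. Any nonzero function in its image generates that image.\quad$\Box$

\subsection{Prescribed special eigenvalues}

It is asserted in \cite[Theorem 8.10]{NS} that an irreducible special module of multiplicity one exists for every $Y$ and every choice of special eigenvalues $\lambda_i\ne0,1$ along its components. We give a counterexample in Section \ref{example}. The following version holds; we do not determine all the exceptions.

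\begin{theorem}\label{prescribed}
The module of Corollary \ref{special} can be chosen with prescribed special eigenvalues $\lambda_i\ne0,1$ in each of the following cases:
\begin{enumerate}
\item[$(a)$] $Y$ has no shaft and $(n-2)(\ell-1)>2$;
\item[$(b)$] $Y$ has a shaft and $(k-1)(\ell-2)>3$;
\item[$(c)$] $Y$ is arbitrary and $(\lambda_i)$ lies outside a certain finite union of algebraic hypersurfaces.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.}
Set $\Lambda=\lambda_1\cdots\lambda_\ell$. We look for data $\varepsilon=\tau^n$, $b=\tau^s\beta$, $\xi_j=\tau^s\rho_j$, where $\rho_1,\ldots,\rho_{k+1}$ are distinct $n$-th roots of unity. Then $\xi_j^n=\varepsilon^s$ and $\eta_1=(-1)^{k-1}\tau/(\rho_1\cdots\rho_k)$. We need
\[
\eta_1^\ell\,\beta=\Lambda\rho_{k+1},\qquad
\eta_1\ne\lambda_i\quad(1\le i\le\ell),\qquad
\tau\ne\rho_j^k\quad(1\le j\le k+1).
\]
In addition we need $\beta=\rho_k$ without shaft, and $\tau=\lambda_0\beta^k$ and $\beta\ne\rho_j$ for all $j$ with shaft.

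Without shaft, there are $(n-1)\ell$ numbers $\eta_1$ such that $\eta_1^\ell/\Lambda$ is an $n$-th root of unity other than $1$. For each of them take $\rho_k=1$ and $\rho_{k+1}=\eta_1^\ell/\Lambda$, choose the remaining $\rho_j$, and solve for $\tau$. An inequality can fail only if $\eta_1=\lambda_i$ or $\eta_1^n=(-1)^{(k-1)n}$. This excludes at most $\ell+n$ values, which proves $(a)$.

With shaft, fix the $\rho_j$. The equation then says that $\beta^{k\ell+1}$ is $\Lambda\lambda_0^{-\ell}$ times a given root of unity. Its $k\ell+1$ solutions have distinct $k$-th powers, so each of the $\ell+2(k+1)$ inequalities excludes at most one of them. This proves $(b)$.

Finally, up to finitely many roots of unity, $\eta_1^\ell$ and $\tau^\ell$ equal $\Lambda$ without shaft, while $\eta_1^{k\ell+1}$ and $\tau^{k\ell+1}$ equal $\lambda_0\Lambda^k$ with shaft. Without shaft and with $\ell=1$, the inequality $\eta_1\ne\lambda_1$ holds by construction. Any other failure imposes one of finitely many nontrivial monomial equations on the $\lambda_i$. This proves $(c)$.\quad$\Box$

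\subsection{An example}\label{example}

Let $Y=\{y^2=x^3\}$, with $r=s=1$, and let $-\lambda$ be a primitive cube root of unity. (At this value the reduced Burau representation of the braid group on three strands becomes reducible.) We claim that no special module of multiplicity one has special eigenvalue $\lambda$.

By Theorem \ref{quoted}, such a module would give a representation $\varrho$ of rank two such that neither $\varrho$ nor its dual has a nonzero invariant vector. The meridian has eigenvalues $1,\lambda$ and generates $H_1(\C^2\setminus Y)$. If $\varrho$ were reducible it would therefore have a trivial subrepresentation or quotient. So $\varrho$ is irreducible, $\Omega_0^2=\Omega_\infty^3=\varepsilon\I_2$ for some $\varepsilon$, and neither $\Omega_0$ nor $\Omega_\infty$ is scalar.

Hence the eigenvalues of $\Omega_0$ are the two square roots of $\varepsilon$, and those of $\Omega_\infty$ are two distinct cube roots of $\varepsilon$. If $\tau$ is the third cube root, then $\lambda=\det\Omega_0/\det\Omega_\infty=-\varepsilon/\tau^2=-\tau$. Thus $\varepsilon=1$ and $\tau\ne1$, so both matrices have the eigenvalue $1$. Choose a vector $e\ne0$ with $\Omega_0e=e$ and a linear form $\psi\ne0$ with $\psi\Omega_\infty=\psi$, and write $\Omega_0-\Omega_\infty=u\phi$. Then $\psi(u)\phi(e)=\psi(\Omega_0-\Omega_\infty)e=0$. So $e$ or $\psi$ is fixed by both matrices, a contradiction.

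\end{document}
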